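\documentclass[reqno]{amsart}
\usepackage{amssymb}
\newtheorem{Theo}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem*{Cor}{Corollary}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}

\begin{document}
\title{Equidistribution and normality of divisor function series}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Let $S_k=\sum_{n\geq1}\sigma_k(n)/n!$. We prove unconditionally that
the vectors $a_n\,n!\,(S_1,\ldots,S_K)$ are completely uniformly
distributed modulo 1, where the integers $a_n$ may tend to infinity
arbitrarily slowly. For the series
$\sum_{n\geq1}\sigma_0(n)\sigma_k(n)/n!$ the same holds with $a_n=1$,
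so these numbers are jointly normal in the factorial base.
\end{abstract}
\maketitle

MSC-Index: 11K16, 11K06, 11N37, 11J72

For $k\geq0$ write $\sigma_k(n)=\sum_{d|n}d^k$ and
$S_k=\sum_{n\geq1}\sigma_k(n)/n!$. Erd\H os \cite{Erdos} asked if all
these numbers are irrational. The cases $k\leq2$ are treated in
\cite{EK,ES}. The case $k=3$ is due to Schlage-Puchta \cite{SP} and to
Friedlander, Luca and Stoiciu \cite{FLS}, and $k=4$ is due to Pratt
\cite{Pratt}. For general $k$, both \cite{SP} and \cite{FLS} assume
conjectures on prime tuples, as do Deajim and Siksek \cite{DS} in
their work on linear independence. These proofs look for special
integers $n$ for which $n!S_k$ is not an integer. Behind them lies the
question of how $n!S_k$ is distributed modulo 1, which concerns the
correlations of $k$ consecutive values of $\sigma_k$. On this question
we obtain the following result, for every $k$ and without any
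hypothesis.

\begin{Theo}\label{thm:main}
Let $K\geq1$, and put $S_k^*=\sum_{n\geq1}\sigma_0(n)\sigma_k(n)/n!$.
\begin{enumerate}
\item If $(a_n)$ is a slow sequence tending to infinity, then the
sequence of vectors $(a_nn!S_1,\ldots,a_nn!S_K)$ is completely
uniformly distributed.
\item The sequence $(n!S_1^*,\ldots,n!S_K^*)$ is completely uniformly
distributed.
\end{enumerate}
\end{Theo}

A sequence $(x_n)$ in $\R^K$ is \emph{completely uniformly
distributed} if, for every $L\geq0$, the blocks $(x_n,\ldots,x_{n+L})$
are uniformly distributed modulo 1 in $\R^{K(L+1)}$. A sequence of
positive integers $a_n$ is \emph{slow} if $a_n=n^{o(1)}$ and the
number of $n\in[N,2N]$ with $a_{n+1}\neq a_n$ is bounded. An example
is $a_n=1+[\log n]$, and the growth may be as slow as one likes.

If $\theta=[\theta]+\sum_{n\geq2}\epsilon_n/n!$ with
$0\leq\epsilon_n<n$ is the factorial expansion of $\theta$, then
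$(n-1)!\theta\equiv\epsilon_n/n+O(1/n)\pmod1$. Thus part (2) says that
the normalized digits $\epsilon_n/n$ of $S_1^*,S_2^*,\ldots$ have the
block statistics of independent uniform random variables. This is what
we mean by joint normality. Almost all tuples have this property; the
point is to prove it for given constants.

The factor $a_n$ in part (1) cannot be taken constant. Indeed,
$(n-1)!S_1\equiv\sigma_1(n)/n+o(1)$, and the limit law of
$\sigma_1(n)/n$ is singular \cite{Erdos39}. For a single $S_k$ with
$k\geq2$ we expect that $a_n=1$ is admissible, but we do not prove
this. For that sequence, estimate (\ref{eq:weyl}) below shows that the
Fourier coefficients of every limit distribution of $n!S_k$ tend to
zero. Moreover, almost every $n$ witnesses irrationality.

\begin{Cor}
Let $m_{k,h}$, $1\leq k\leq K$, $0\leq h\leq L$, be integers, not all
zero, and let $\delta_n\to0$. Then for all $n$ outside a set of
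density zero,
\[
\Big\|\sum_{k,h}m_{k,h}(n+h)!\,S_k\Big\|>\delta_n,
\]
where $\|\cdot\|$ is the distance from $\Z$. In particular,
$S_1,S_2,\ldots$ are linearly independent modulo the $\Q$-span of $1$,
$\mathrm e$, $S_0$ and the numbers $\sum_n[n^\lambda]/n!$,
$\lambda>0$, studied in \cite{SP2}.
\end{Cor}
\begin{proof}
Choose a slow sequence with $a_n\to\infty$ and $a_n\delta_n\to0$. As
$a_n=\dots=a_{n+L}$ for almost all $n$, the above sum multiplied by
$a_n$ is uniformly distributed, which gives the first claim. If $x$ is
one of the listed numbers, then $n!x$ is congruent modulo 1 to $o(1)$
or to
$\sum_{1\leq j\leq\lambda+1}(n+j)^\lambda/((n+1)\cdots(n+j))+o(1)$.
Hence the finite differences of $n!x$ of any sufficiently high order
tend to zero modulo 1. This property passes to integral linear
combinations, and by the first claim no non-trivial integral
combination of $S_1,S_2,\ldots$ has it.
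\end{proof}

The irrationality of the $S_k$ is a by-product here, and we claim no
priority for it. Both parts of Theorem~\ref{thm:main} are instances of
a statement on multiplicative functions.

\begin{Theo}\label{thm:general}
Let $f_1,\ldots,f_I:\N\to\Z\setminus\{0\}$ be multiplicative. Suppose
that $f_i(p)=P_i(p)$ for all primes $p$, where
\[
P_i(X)=cX^{k_i}+b_iX^{k_i-\nu_i}+(\text{lower terms})\in\Z[X],
\qquad cb_i\neq0,\quad 1\leq\nu_i\leq k_i,
\]
with $c$ independent of $i$ and $\nu_1,\ldots,\nu_I$ distinct. Suppose
also that $|f_i(n)|\leq n^{k_i+o(1)}$. Put
$\theta_i=\sum_{n\geq1}f_i(n)/n!$, and let $(a_n)$ be slow. If
$a_n\to\infty$ or $|c|\geq2$, then
$(a_nn!\theta_1,\ldots,a_nn!\theta_I)$ is completely uniformly
distributed.
\end{Theo}

Theorem~\ref{thm:main} corresponds to $P_i=X^i+1$ and $P_i=2X^i+2$.

In the proof we arrange the terms of a Weyl sum in finite blocks, using
dilations by products of many primes. On such a block, the
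contribution of all shifts but the last can be described with far
fewer bits than there are terms. The last shift behaves randomly, and
a union bound finishes the argument. Dilating a correlation by primes
and playing entropy against Hoeffding's inequality are ideas of Tao
\cite{Tao}. Products of many primes serve as dilations in work of
Pilatte \cite{Pilatte}, and Tao and Ter\"av\"ainen \cite{TT} used
dilations to prove that $\sum\omega(n)/2^n$ is irrational. Our
Lemma~\ref{lem:sieve} is a one-sided form of the Kubilius model
\cite{Kub}. Van der Corput's method, which we use in
Lemma~\ref{lem:random}, was applied to these series in
\cite{SP,Pratt}.

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Put $K=\max k_i$, $g_i(n)=f_i(n)/n^{k_i}$ and $e(x)=\exp(2\pi ix)$,
and let $\omega(n)$ be the number of distinct prime factors of $n$.
Throughout, $N$ tends to infinity along an arbitrary sequence, and
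$a=a(N)$ is a positive integer such that
\begin{equation}\label{eq:a}
a=N^{o(1)},\qquad\text{and}\qquad a\to\infty\ \text{ if }|c|=1.
\end{equation}
Fix integers $m_{i,h}$, $1\leq i\leq I$, $0\leq h\leq L$, not all
zero. We shall prove that
\begin{equation}\label{eq:weyl}
\sum_{n\leq N}e\Big(a\sum_{i,h}m_{i,h}(n+h)!\,\theta_i\Big)=o(N).
\end{equation}
The theorem then follows from Weyl's criterion. Indeed, for fixed
$\varepsilon>0$ the range $[\varepsilon N,N]$ splits into boundedly
many intervals on which $a_n$ is constant. Up to $O(1)$, the Weyl sum
over each of them is a difference of two sums of the form
(\ref{eq:weyl}).

Write $(x)_j=x(x-1)\cdots(x-j+1)$. Modulo 1, the number $n!\theta_i$
equals $\sum_{j\geq1}f_i(n+j)/(n+j)_j$, and the terms with $j>k_i$
contribute $O(n^{-1/2})$. Expanding $1/(x)_j$ in powers of $1/x$ in
the remaining terms gives
\[
n!\theta_i\equiv g_i(n+k_i)+\sum_{1\leq j<k_i}\ \sum_{u=j}^{k_i}
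c_{j,u}\frac{f_i(n+j)}{(n+j)^u}+O(n^{-1/2})\pmod 1
\]
with certain constants $c_{j,u}$. By (\ref{eq:a}), the error term is
negligible in (\ref{eq:weyl}). Let $H$ be the largest value of $h+k_i$
with $m_{i,h}\neq0$, and let $\cF$ be the set of the multiplicative
functions $f_i(n)/n^u$, $1\leq u\leq k_i$. After renaming $n+H$ as
$n$, we have to show that $\sum_{H<n\leq N}\Phi(n)=o(N)$, where
\[
\Phi(n)=W(n)\,e\Big(a\sum_i\gamma_ig_i(n)\Big),\qquad
W(n)=\prod_{h=1}^H\prod_{g\in\cF}e\big(\alpha_{h,g}\,g(n-h)\big).
\]
Here $\gamma_i=m_{i,H-k_i}$, read as $0$ if $H-k_i\notin[0,L]$. The
$\gamma_i$ are fixed integers, not all zero. The $\alpha_{h,g}$ are
real numbers depending on $N$, about which we assume nothing.

Let $y$ be a large integer, which stays fixed while $N\to\infty$.
Unless stated otherwise, implied constants depend only on the $f_i$
and the $m_{i,h}$. Let $\cP$ be the set of primes in $(y,y^2]$. The
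$\cP$-part of a non-zero integer is its largest divisor composed of
primes from $\cP$. Call $n$ \emph{$y$-good} if the $\cP$-part of $n$
is a prime, and the $\cP$-part of each of $n-1,\ldots,n-H$ is a
product of two distinct primes. We claim that if $\cG$ is any set of
$y$-good integers which is periodic modulo $\prod_{p\leq y^2}p^2$,
then
\begin{equation}\label{eq:good}
\limsup_{N\to\infty}\frac1N
\Big|\sum_{H<n\leq N,\ n\in\cG}\Phi(n)\Big|\ll y^{-1/5}.
\end{equation}

This claim suffices. As $y\to\infty$, the numbers of prime factors
from $\cP$ of $n,\ldots,n-H$ tend in distribution to independent
Poisson variables of mean $\log2$, by the Chinese remainder theorem
and Mertens' theorem. Repeated prime factors from $\cP$ occur with
density $O(1/y)$. So the $y$-good integers have density at least some
$\rho>0$ independent of $y$. The properties of being $y^{2^j}$-good,
$0\leq j<J$, involve disjoint sets of primes and are therefore
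independent. Sorting $n$ by the least $j$ for which it is
$y^{2^j}$-good, we obtain from (\ref{eq:good})
\[
\limsup_{N\to\infty}\frac1N\Big|\sum_{H<n\leq N}\Phi(n)\Big|
\ll y^{-1/5}+(1-\rho)^J,
\]
and the right hand side can be made arbitrarily small.

To prove (\ref{eq:good}), put $\ell=[\sqrt y]$. For $D>0$ consider the
set of products of $\ell$ distinct primes from $\cP$ which lie in
$(D,2D]$. Choose $D$ so that the sum of the reciprocals of these
products is maximal, and call the resulting set $\cD$. Put
\[
Q=\prod_{p\leq y^2}p^3,\qquad Z=Q\sum_{d\in\cD}\frac1d.
\]
Since $\log Q\asymp y^2$ and $D<y^{2\ell}$, we have $Q>2HD$ and
$Z\geq Q/(2D)\geq y$. Let $\cE$ be the set of pairs $(d,v)$ with
\[
d\in\cD,\quad 1\leq v\leq Q,\quad d\mid v,\quad \frac vd\in\cG,\quad
\gcd\Big(d,\prod_{h=0}^H\Big(\frac vd-h\Big)\Big)=1.
\]
Then $|\cE|\leq Z$. For integers $1\leq x\leq X:=\lceil2DN/Q\rceil$
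define
\[
U(x)=\sum_{(d,v)\in\cE}\mathbf 1_{n\leq N}\,\Phi(n),
\qquad\text{where } n=\frac{Qx+v}{d}.
\]
Note that $n\equiv v/d$ modulo $\prod_{p\leq y^2}p^2$. Hence, for
fixed $d$, every $n\in\cG\cap(Q/d,N]$ for which
$n(n-1)\cdots(n-H)$ is prime to $d$ arises from exactly one pair
$(x,v)$, and no other $n\leq N$ arises. For large $N$, the coprimality
condition excludes $O(N\ell/y)$ integers. Averaging over $d$ gives
\[
\sum_{H<n\leq N,\ n\in\cG}\Phi(n)
=\frac1{|\cD|}\sum_{x\leq X}U(x)+O(Ny^{-1/2}).
\]
We have $|U(x)|\leq Z$ and $XZ/|\cD|\leq XQ/D\leq3N$. So
(\ref{eq:good}) follows if we show that for large $N$
\begin{equation}\label{eq:goal}
\#\{x\leq X:\ |U(x)|\geq2y^{-1/5}Z\}\ll X/y.
\end{equation}
We may assume that $\cE$ is not empty.

For $0\leq h\leq H$ put $\cV_h=\{v-hd:(d,v)\in\cE\}$, and let $t_w$ be
the $\cP$-part of $w\in\cV_h$. As $w=d(v/d-h)$, the number $t_w$ is a
product of $\ell+j$ distinct primes, where $j=1$ for $h=0$ and $j=2$
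for $h\geq1$. It is also the $\cP$-part of $Qx+w$, for every $x$.

Each $t$ which occurs as some $t_w$ can be written in
$\binom{\ell+j}{j}$ ways as $d's'$, where $s'$ has $j$ prime factors.
In one of these factorizations $d'\in\cD$, so in all of them
$Dy^{-2}<d'\leq2Dy^2$. This range is covered by $O(\log y)$ dyadic
intervals. By the choice of $D$,
\[
\binom{\ell+j}{j}\sum_t\frac1t
\ll\Big(\sum_{p\in\cP}\frac1p\Big)^j\,\frac ZQ\log y
\ll\frac ZQ\log y.
\]
Since $0<|w|\leq Q$, each $t$ belongs to at most $2Q/t$ values of $w$.
Therefore
\begin{equation}\label{eq:V}
|\cV_0|\ll\frac{Z\log y}{\ell},\qquad
|\cV_h|\ll\frac{Z\log y}{\ell^2}\quad(1\leq h\leq H).
\end{equation}
The extra factor $\ell$ saved for $h\geq1$ is the key to the proof.

\begin{Lem}\label{lem:net}
There is a set $\cA$ of functions from $\cE$ to the closed unit disc,
independent of $N$, $x$ and the $\alpha_{h,g}$, such that
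$\log|\cA|\ll Z\ell^{-1}\log^2y$ and the following holds. For every
$x\geq1$ there is an $A\in\cA$ with
\[
\mathbf 1_{n\leq N}W(n)=A(d,v)+O(1/y)\qquad
\text{for all }(d,v)\in\cE,\quad n=(Qx+v)/d.
\]
\end{Lem}
\begin{proof}
Fix $1\leq h\leq H$, $g\in\cF$ and $w\in\cV_h$. If $v-hd=w$, then
$n-h=sr$ with the coprime factors $s=t_w/d$ and $r=(Qx+w)/t_w$. Hence
\[
e\big(\alpha_{h,g}\,g(n-h)\big)=e\big(g(s)u\big),\qquad
u=\alpha_{h,g}\,g(r).
\]
The real number $u$ is the same for all pairs $(d,v)$ with $v-hd=w$,
while $s$ does not depend on $x$. Since $t_w^Kg(s)\in\Z$, we may
reduce $u$ modulo $t_w^K\leq y^{2K(\ell+2)}$. Since
$|g(s)|\leq s^K\leq y^{4K}$, we may then round $u$ to a multiple of
$y^{-4K-1}$, which changes $e(g(s)u)$ by $O(1/y)$. This leaves
$\exp(O(\ell\log y))$ possibilities for each triple $(h,g,w)$.

For fixed $v\in\cV_0$ there are at most $\ell+1$ values of $d$, and
the condition $n\leq N$ selects those which are at least $(Qx+v)/N$.
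This leaves at most $\ell+2$ possibilities for each $v$. The bound for
$|\cA|$ now follows from (\ref{eq:V}).
\end{proof}

We turn to the second factor of $\Phi$. Put $\kappa=|\cV_0|\leq Q$,
and $r_v=(Qx+v)/t_v$ for $v\in\cV_0$. If $(d,v)\in\cE$, then $p=t_v/d$
is a prime not dividing $r_v$, and $n=pr_v$. Thus
\begin{equation}\label{eq:last}
g_i(n)=g_i(p)g_i(r_v).
\end{equation}
Let $z_0=Q^3$ and $z=N^{1/Q^2}$. Write $r_v=r_v^-s_vr_v^+$, where the
prime factors of the three terms lie in $[2,z_0]$, $(z_0,z]$ and
$(z,\infty)$ respectively, and put $\omega_v=\omega(r_v^+)$.

Split the integers $x\leq X$ into residue classes modulo $(z_0!)^E$,
where $E$ is large in terms of $y$. In all but a proportion $1/y$ of
the classes, no $Qx+v$ is divisible by the $E$-th power of a prime
$q\leq z_0$, and so every $r_v^-$ is constant. It suffices to prove
(\ref{eq:goal}), in terms of proportions, within one such class. Let
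$x$ be chosen uniformly from its $X'\asymp_yN$ members.

We compare the $s_v$ with a random model. Let $\mathbf s$ be the
squarefree integer obtained by taking each prime $q\in(z_0,z]$ as a
factor with probability $1/q$, independently. Let $\mathbf s_v$,
$v\in\cV_0$, be independent copies of $\mathbf s$.

\begin{Lem}\label{lem:sieve}
For large $N$ there is a set of values of $x$, called regular, of
probability $1-O(1/y)$, with the following properties. For regular $x$
all $r_v^+$ are squarefree and $\sum_v\omega_v\leq\kappa y^3$.
Moreover, for every set $\mathcal S$ of tuples,
\[
\mathbb P\big(x\text{ is regular and }(s_v)_v\in\mathcal S\big)
\leq23\,\mathbb P\big((\mathbf s_v)_v\in\mathcal S\big).
\]
\end{Lem}
\begin{proof}
For a prime $q>z_0$, each of the $\kappa$ conditions $q\mid r_v$
defines one residue class of $x$ modulo $q$. These classes are
distinct, because $q>Q$. In particular the $s_v$ are pairwise coprime.
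Put $s=\prod_vs_v$, and call $x$ regular if all $s_vr_v^+$ are
squarefree and
\[
\sum_{q\mid s}\log q\leq\frac{\log N}4,\qquad
\sum_{q\mid s}\frac1q\leq\frac1\kappa,\qquad
\sum_v\omega_v\leq\kappa y^3.
\]
Squarefreeness fails with probability at most $\kappa/z_0+o(1)$. The
three sums have expectations $O(\kappa\log z)$, $O(\kappa/z_0)$ and
$O(\kappa\log Q)$. For the last of these we use Mertens' theorem on
$(z,\sqrt N]$, and the fact that $r_v\leq N^2$ has at most four prime
factors beyond $\sqrt N$. By Markov's inequality, $x$ is regular with
probability $1-O(1/y)$.

Fix a tuple $(s_v)$ which comes from a regular $x$, so that
$s\leq N^{1/4}$. All $x$ giving this tuple lie in a progression with
at most $X'/s+1$ terms. They avoid $\kappa$ classes modulo each prime
$q\in(z_0,z]$ with $q\nmid s$, and these primes do not divide the
difference of the progression. By the large sieve
\cite[Theorem 7.14]{IK}, the number of such $x$ is at most
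$(X'/s+1+N^{1/2})/G$, where
\[
G=\sum_{m\leq N^{1/4}}\ \prod_{q\mid m}\frac{\kappa}{q-\kappa}
\]
and $m$ runs over the squarefree products of the sifting primes. Now
$G\prod_q(1-\kappa/q)$ is the probability that $m\leq N^{1/4}$ when
each sifting prime is taken as a factor of $m$ independently with
probability $\kappa/q$. The expectation of $\log m$ is
$O(\kappa\log z)=O(Q^{-1}\log N)$, so this probability is at least
$1/2$. Hence our tuple has probability at most
\[
\frac3s\prod_{q\nmid s}\Big(1-\frac\kappa q\Big)
\leq\frac3s\prod_{q\nmid s}\Big(1-\frac1q\Big)^\kappa,
\]
the products being restricted to $(z_0,z]$. Its probability in the
model is
\[
\frac1s\prod_{q\nmid s}\Big(1-\frac1q\Big)^\kappa
\prod_{q\mid s}\Big(1-\frac1q\Big)^{\kappa-1}.
\]
The last product is at least $\mathrm e^{-2}$ by regularity, and
$3\mathrm e^2<23$.
\end{proof}

The next lemma is the only place where we need that $a\to\infty$ or
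$|c|\geq2$.

\begin{Lem}\label{lem:random}
For fixed $y$ and fixed real numbers $\beta_1,\ldots,\beta_I$, not all
zero,
\[
\mathbb E\,e\Big(a\sum_i\beta_ig_i(\mathbf s)\Big)\to0
\qquad(N\to\infty).
\]
\end{Lem}
\begin{proof}
Discard the indices with $\beta_i=0$, and number the others so that
$\nu_1$ is the smallest of the $\nu_i$. Fix $\varepsilon>0$. In this
proof, implied constants may depend on $y$, $\varepsilon$ and the
$\beta_i$. For primes $q$ write $g_i(q)=c(1+\psi_i(q))$, where
$\psi_i(X)$ is a polynomial in $1/X$ with lowest term
$(b_i/c)X^{-\nu_i}$. Put
\[
T=a|c|^{\log\log N},\qquad\tau=a|c|^{\omega(\mathbf s)}.
\]
By (\ref{eq:a}), $T\to\infty$ and $T=N^{o(1)}$. As $\omega(\mathbf s)$
has mean and variance $\log\log N+O(1)$, we have
$T^{1/2}\leq\tau\leq T^2$ with probability $1-o(1)$. With probability
at least $1-\varepsilon$ we also have
$\sum_{q\mid\mathbf s}1/q\leq1/\varepsilon$.

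Consider the intervals $(M,2M]\subset(T^\eta,T^{1/(20K)}]$, where $M$
is a power of 2 and $\eta>0$ is fixed. For large $N$ they lie in
$(z_0,z]$. The number of those which contain exactly one prime factor
of $\mathbf s$ is a sum of independent indicator variables, with mean
$\log(1/(20K\eta))+o(1)$. If $\eta$ is small in terms of
$\varepsilon$, there are at least two of them with probability at
least $1-\varepsilon$. Let $(M,2M]$ and $(M',2M']$ be the first two,
and write $\mathbf s=s'qq'$ with $q$ and $q'$ in these intervals.

Condition on $M$, $M'$ and $s'$. Outside an event of probability
$2\varepsilon+o(1)$, these are defined and satisfy
$T^{1/2}\leq\tau\leq T^2$ and $\sum_{p\mid s'}1/p\leq1/\varepsilon$.
The primes $q,q'$ are now independent, with laws $\pi,\pi'$
proportional to $1/(q-1)$ and $1/(q'-1)$. Thus $\pi(q)\ll M^{-1}\log M$
and $\pi'(q')\ll M'^{-1}\log M'$. The phase equals
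\[
\sum_i\lambda_i(1+\psi_i(q))(1+\psi_i(q')),\qquad
\lambda_i=a\beta_ic^2g_i(s'),\qquad|\lambda_i|\asymp\tau.
\]
Apply Cauchy's inequality in $q$, and then let $q$ run over all
integers in $(M,2M]$. The squared modulus of the conditional
expectation is then
\begin{equation}\label{eq:cauchy}
\ll\frac{\log M}{M}\sum_{q',q''}\pi'(q')\pi'(q'')
\Big|\sum_{M<m\leq2M}e(F(m))\Big|,
\end{equation}
where $F(X)=\sum_i\lambda_i(\psi_i(q')-\psi_i(q''))\psi_i(X)$. The
terms $q'=q''$ contribute $O(T^{-\eta}\log^2T)$.

Let $q'\neq q''$. By the mean value theorem,
$|\psi_i(q')-\psi_i(q'')|\asymp|q'-q''|M'^{-\nu_i-1}$. As the $\nu_i$
are distinct, the term $i=1$ dominates, and for each fixed $j$ we have
on $[M,2M]$
\[
|F^{(j)}|\asymp\Lambda M^{-j},\qquad
\Lambda=\tau|q'-q''|M'^{-\nu_1-1}M^{-\nu_1}.
\]
Here $M^2\leq T^{7/20}\leq\Lambda\leq T^2\leq M^{2/\eta}$. Choose $j$
so that $\Delta=\Lambda M^{-j}$ lies in $(M^{-3/2},M^{-1/2}]$. Then
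$3\leq j\leq2/\eta+2$, and van der Corput's estimate
\cite[Theorem 5.13]{Tit} gives
\[
\sum_{M<m\leq2M}e(F(m))\ll
M\Delta^{1/(2^j-2)}+M^{1-2^{2-j}}\Delta^{-1/(2^j-2)}
\ll M^{1-2^{-j-1}}.
\]
So (\ref{eq:cauchy}) tends to zero uniformly. The expectation in the
lemma is therefore at most $2\varepsilon+o(1)$ in modulus, and
$\varepsilon$ was arbitrary.
\end{proof}

We can now prove (\ref{eq:goal}). For regular $x$ we have
$g_i(r_v^+)=c^{\omega_v}(1+O_y(1/z))$. Since
$a|g_i(r_v^-s_v)|\leq N^{o(1)}$, it follows that
$ag_i(r_v)=\xi_{v,i}+o(1)$, where
\begin{equation}\label{eq:xi}
\xi_{v,i}=c^{\omega_v}g_i(r_v^-)\cdot ag_i(s_v).
\end{equation}
By (\ref{eq:last}) and Lemma~\ref{lem:net}, for large $N$ there is an
$A\in\cA$ with $U(x)=U_A(\xi)+O(Z/y)$, where
\[
U_A(\xi)=\sum_{(d,v)\in\cE}A(d,v)\,
e\Big(\sum_i\gamma_i\,g_i(t_v/d)\,\xi_{v,i}\Big).
\]
Both $A$ and $(\omega_v)$ depend on $x$, but they range over finite
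sets independent of $N$. There are at most
$\binom{\kappa y^3+\kappa}{\kappa}=\exp(O(\kappa\log y))$ possible
vectors $(\omega_v)$. By (\ref{eq:V}) and Lemma~\ref{lem:net}, the
number of pairs $(A,(\omega_v))$ is therefore at most
\begin{equation}\label{eq:count}
\exp\big(O(Zy^{-1/2}\log^2y)\big).
\end{equation}

Fix one such pair, and replace $s_v$ by $\mathbf s_v$ in
(\ref{eq:xi}). The function $U_A$ is continuous and has period $t_v^K$
in $\xi_{v,i}$. The numbers $c^{\omega_v}g_i(r_v^-)$ are fixed and
non-zero. By Lemma~\ref{lem:random}, Weyl's criterion and the
independence of the $\mathbf s_v$, the residues
$\xi_{v,i}\bmod t_v^K$ converge jointly in distribution to independent
uniform variables.

Suppose then that the $\xi_{v,i}$ are independent and uniform on
$[0,t_v^K)$. Choose $i$ with $\gamma_i\neq0$, and condition on all
$\xi_{v,i'}$ with $i'\neq i$ and on the fractional parts of all
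$\xi_{v,i}$. With $p=t_v/d$, the term of $U_A$ indexed by $(d,v)$
becomes a constant of modulus at most 1 times
\[
e\big(\gamma_ig_i(p)[\xi_{v,i}]\big).
\]
This depends only on $[\xi_{v,i}]\bmod p^K$. By the Chinese remainder
theorem these residues are uniform, and independent as $(d,v)$ runs
through $\cE$. Since $y$ is large, we have
$0<|\gamma_i(g_i(p)-c)|<1$. Thus $\gamma_ig_i(p)\notin\Z$, and each
term has mean zero. There are at most $Z$ terms, so Hoeffding's
inequality \cite{Hoe}, applied to real and imaginary parts, gives
\[
\mathbb P\big(|U_A(\xi)|\geq y^{-1/5}Z\big)
\leq4\exp\big(-\tfrac14Zy^{-2/5}\big).
\]
The event is closed, so the same bound holds up to $o(1)$ in the model
given by the $\mathbf s_v$.

Finally we sum over the pairs counted in (\ref{eq:count}) and apply
Lemma~\ref{lem:sieve}. As $Z\geq y$, we obtain
\begin{align*}
\limsup_{N\to\infty}\mathbb P\big(|U(x)|\geq2y^{-1/5}Z\big)
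&\ll\frac1y+\exp\Big(O(Zy^{-1/2}\log^2y)-\tfrac14Zy^{-2/5}\Big)\\
&\ll\frac1y.
\end{align*}
This gives (\ref{eq:goal}), and with it (\ref{eq:good}),
(\ref{eq:weyl}) and the theorem.
\end{proof}

\begin{thebibliography}{99}
\bibitem{DS} A. Deajim, S. Siksek, On the $\Q$-linear independence of
the sums $\sum_{n=1}^\infty\sigma_k(n)/n!$, J. Number Theory 131
(2011), 745--749.
\bibitem{Erdos39} P. Erd\H os, On the smoothness of the asymptotic
distribution of additive arithmetical functions, Amer. J. Math. 61
(1939), 722--725.
\bibitem{Erdos} P. Erd\H os, On the irrationality of certain series:
problems and results, in: New advances in transcendence theory
(Durham, 1986), Cambridge Univ. Press, 1988, 102--109.
\bibitem{EK} P. Erd\H os, M. Kac, Problem 4518, Amer. Math. Monthly 61
(1954), 264.
\bibitem{ES} P. Erd\H os, E. G. Straus, Some number theoretic results,
Pacific J. Math. 36 (1971), 635--646.
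\bibitem{FLS} J. B. Friedlander, F. Luca, M. Stoiciu, On the
irrationality of a divisor function series, Integers 7 (2007), A31.
\bibitem{Hoe} W. Hoeffding, Probability inequalities for sums of
bounded random variables, J. Amer. Statist. Assoc. 58 (1963), 13--30.
\bibitem{IK} H. Iwaniec, E. Kowalski, Analytic number theory, Amer.
Math. Soc., 2004.
\bibitem{Kub} J. Kubilius, Probabilistic methods in the theory of
numbers, Amer. Math. Soc., 1964.
\bibitem{Pilatte} C. Pilatte, Improved bounds for the two-point
logarithmic Chowla conjecture, arXiv:2310.19357.
\bibitem{Pratt} K. Pratt, The irrationality of a divisor function
series of Erd\H os and Kac, Acta Arith. 211 (2023), 193--228.
\bibitem{SP} J.-C. Schlage-Puchta, The irrationality of a number
theoretical series, Ramanujan J. 12 (2006), 455--460; arXiv:1105.1452.
\bibitem{SP2} J.-C. Schlage-Puchta, The irrationality of some number
theoretical series, Acta Arith. 126 (2007), 295--303; arXiv:1105.1451.
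\bibitem{Tao} T. Tao, The logarithmically averaged Chowla and Elliott
conjectures for two-point correlations, Forum Math. Pi 4 (2016), e8.
\bibitem{TT} T. Tao, J. Ter\"av\"ainen, Quantitative correlations and
some problems on prime factors of consecutive integers,
arXiv:2512.01739.
\bibitem{Tit} E. C. Titchmarsh, The theory of the Riemann
zeta-function, 2nd ed., Oxford Univ. Press, 1986.
\end{thebibliography}
\end{document}
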